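\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}

\title{\bf Blenders near heterodimensional cycles: a short proof}
\author{Claude}
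\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
D.~Li showed that irrationality of a single modulus forces blenders to exist near a non-degenerate coindex-1 heterodimensional cycle with a nonreal central multiplier, apart from some rotation angles with small denominators. We give a short, self-contained proof of this theorem, in a slightly stronger form. The first returns along the cycle are described by one scalar equation, the same for all types of cycles. The limits of its coefficients form a closed subgroup of $(\C^*)^2$, and the blenders come from one-parameter subgroups of this group. Rational relations between the moduli never have to be examined.

\tableofcontents

\section{Introduction}\label{sec:intro}

A blender is a hyperbolic set whose stable or unstable set meets submanifolds as if it had one extra dimension, and keeps doing so after $C^1$-small perturbations. Bonatti and D\'iaz introduced these sets to construct robustly transitive nonhyperbolic diffeomorphisms \cite{BD96}. They have since been used to obtain robust heterodimensional cycles \cite{BD08,LT}, robust homoclinic tangencies \cite{BD12,Li24}, nonhyperbolic ergodic measures \cite{BBD16}, and typical families with infinitely many sinks \cite{Be16}.

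A principal source of blenders is a heterodimensional cycle of coindex 1. In \cite{BD08} they are created by a $C^1$-small perturbation that breaks the cycle. Li and Turaev \cite{LT} discovered that, for $C^2$ systems, blenders are present before any perturbation if the moduli of the cycle satisfy suitable arithmetic conditions. For cycles with a nonreal central multiplier they required rational independence of the moduli. Li \cite{Li} weakened this to the irrationality of one modulus. Our purpose is to give a simpler proof of Li's theorem.

\subsection{Blenders and arithmetic of the moduli}

Let $f$ be a diffeomorphism of a manifold of dimension $d\geq3$. A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set, and its \emph{index} is the dimension of its unstable bundle. We use the definition of blenders adopted in \cite{Li}, which goes back to \cite[Definition 6.11]{BDV}.

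\begin{defi}[Blenders]
A basic set $\Lambda$ of index $i$ is a \emph{center-stable (cs) blender} if there is a non-empty $C^1$-open set of embedded $(d-i-1)$-dimensional discs, all of which meet $W^u(\Lambda_g)$ for all $g$ in some $C^1$-neighborhood of $f$. Here $\Lambda_g$ is the continuation of $\Lambda$. A cs-blender of $f^{-1}$ is called a \emph{center-unstable (cu) blender} of $f$.
\end{defi}

A \emph{heterodimensional cycle} (always of coindex 1) is a set $\Gamma=L_1\cup L_2\cup\Gamma^0\cup\Gamma^1$, where $L_1,L_2$ are hyperbolic periodic orbits of indices $d_1$ and $d_2=d_1+1$, and
$$\Gamma^0\subset W^u(L_1)\cap W^s(L_2),\qquad \Gamma^1\subset W^u(L_2)\cap W^s(L_1)$$
are heteroclinic orbits. Let $\lambda$ be a stable multiplier of $L_1$ of largest modulus and $\gamma$ an unstable multiplier of $L_2$ of smallest modulus. These \emph{central multipliers} are assumed to be simple and unique up to complex conjugation. The \emph{moduli} of the cycle are
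$$\theta=-\frac{\ln|\lambda|}{\ln|\gamma|},\qquad \omega_1=|\arg\lambda|\in[0,\pi],\qquad \omega_2=|\arg\gamma|\in[0,\pi].$$
Non-degeneracy of a cycle is recalled in Section~\ref{sec:setting}. The main theorem of \cite{Li} is the following.

\begin{thma}[Li]\label{thm:main}
Let $U$ be a neighborhood of a non-degenerate heterodimensional cycle of a $C^r$ diffeomorphism, $r=2,\dots,\infty,\omega$.
\begin{itemize}[nosep]
\item When both $\omega_1/2\pi$ and $\omega_2/2\pi$ are irrational, $U$ contains a cs-blender and a cu-blender, of different indices, such that the unstable set of each meets the stable set of the other $C^1$-robustly.
\item When exactly one of these two numbers is irrational, $U$ contains a blender.
\item When $\theta$ is irrational, $\lambda$ and $\gamma$ are not both real, and neither of the numbers $\omega_i/2\pi$ is an irreducible fraction with denominator $3\leq q\leq8$, again $U$ contains a blender.
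\end{itemize}
These blenders are center-stable precisely when their index is $d_1$, and center-unstable precisely when it is $d_2$.
\end{thma}

\subsection{Comparison with the earlier proof}

The proof in \cite{Li}, the only one we know, takes from \cite{LT} two different formulas for the first return map (for saddle-focus and for double-focus cycles), a blender criterion, and lemmas on heteroclinic intersections. It then finds accumulation points of the triples $(m-k\theta,k\omega_1,m\omega_2)$ in ten cases, sorted by the type of the cycle and the rational relations among $\theta$, $\omega_1/2\pi$, $\theta\omega_2/2\pi$ and $1$. We use none of these results. Three changes make the argument short.
\begin{itemize}
\item We do not solve for the return map. A return from $P$ to $\bar P$, with $k$ turns near $L_1$ and $m$ turns near $L_2$, obeys the approximate equation $\Re(\lambda^kx(P))=\Re(\gamma^{-m}u(\bar P))$, where $x$ and $u$ are the central coordinates. This holds for real and nonreal multipliers alike. It has no denominators, and it is symmetric under time reversal.
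\item Up to a positive factor, the pairs $(\lambda^k,\gamma^{-m})$ accumulate on a closed \emph{group}. An irrational modulus yields a one-parameter subgroup, and we do not need to know which one. Two cases remain in place of ten.
\item All the blenders lie over one box, where the returns are close to affine relations. Their existence and their mutual intersections follow from the contraction principle.
\end{itemize}

Several ideas are borrowed. The reduction to nearly affine interval maps is the strategy of \cite{LT}, and the covering argument is the usual one for blenders \cite{BD96,BDV,NP12}. From \cite{Li} we keep two observations: an angle close to a zero of the trigonometric coefficient gives central expansion, and for a rational angle it suffices to have four admissible values. Describing orbit segments by boundary data is due to Shilnikov \cite{Sh67}. The scalar equation is obtained by a Lyapunov--Schmidt reduction in the manner of Lin's method \cite{Lin}; similar equations for flows with two saddle-foci appear in \cite{KLW}.

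Apart from the local coordinates in which non-degeneracy is defined, we assume only textbook hyperbolic theory \cite{KH} and basic facts on Lie groups. The further results of \cite{Li}, on homoclinic relations, unfoldings and purely rational moduli, are not considered here.

\subsection{Plan of the paper}

Section~\ref{sec:results} states the result that we prove and deduces Theorem~\ref{thm:main}. The scalar equation is derived in Section~\ref{sec:return}. Section~\ref{sec:blenders} contains the blender criterion, the arithmetic, and the end of the proof. For completeness, a classical estimate near a saddle is proved in Appendix~\ref{sec:local}.

\section{Results for irrational and rational angles}\label{sec:results}

\begin{thm}\label{thm:fine}
Let $U$ be a neighborhood of a non-degenerate heterodimensional cycle of a $C^2$ diffeomorphism $f$.
\begin{enumerate}[label=(\arabic*),nosep]
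\item If $\omega_1/2\pi$ is irrational, then $U$ contains a cu-blender $\Lambda_2$ of index $d_2$.
\item If $\omega_2/2\pi$ is irrational, then $U$ contains a cs-blender $\Lambda_1$ of index $d_1$.
\item If both are irrational, the blenders can be chosen so that, for all $g$ sufficiently $C^1$-close to $f$,
$$W^u(\Lambda_{1,g})\cap W^s(\Lambda_{2,g})\neq\emptyset\quad\text{and}\quad W^u(\Lambda_{2,g})\cap W^s(\Lambda_{1,g})\neq\emptyset.$$
\item If $\theta$ is irrational and $\omega_i/2\pi=p_i/q_i$ in lowest terms, with $\max\{q_1,q_2\}\geq8$, then $U$ contains a cs-blender of index $d_1$ or a cu-blender of index $d_2$.
\end{enumerate}
None of these sets is simultaneously a cs-blender and a cu-blender.
\end{thm}

Theorem~\ref{thm:main} follows. Its first two items are contained in (1)--(3). In the third item we may assume, by (1) and (2), that both $\omega_i/2\pi$ are rational. A nonreal multiplier has denominator at least $3$, hence at least $9$ by hypothesis, and (4) applies.

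\begin{rem}
Case (4) is slightly more general than the third item of Theorem~\ref{thm:main}, since only one denominator is restricted. Cases (1) and (2) impose nothing on the other angle, whereas the detailed statements for double-focus cycles in \cite[Section 2]{Li} ask that its denominator be at least $8$.
\end{rem}

\section{First returns}\label{sec:return}

From now on $U$ is open. \emph{The symbols $O(\cdot)$ and $o(\cdot)$ for functions always refer to the $C^1$ norm.} Products of normed spaces carry the maximum norm.

\subsection{Local maps, transition maps and non-degeneracy}\label{sec:setting}

Choose $O_i\in L_i$, and let $F_i$ be the period map near $O_i$. Put $\K_1=\R$ if $\lambda$ is real and $\K_1=\C$ otherwise, and define $\K_2$ in the same way from $\gamma$. We work in the standard $C^2$ coordinates that are used to define non-degeneracy (see \cite[Lemmas 5 and 6]{GST} and \cite[Appendix A]{Li}). Near $O_1$ these are $(x,y,z)$, where $x\in\K_1$, $y\in\R^{d_1}$, and $z$ corresponds to the multipliers of modulus less than $|\lambda|$. They have the following properties:
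\begin{itemize}[nosep]
\item $W^s_{loc}(O_1)=\{y=0\}$ and $W^u_{loc}(O_1)=\{x=0,z=0\}$;
\item on $W^s_{loc}(O_1)$ we have $x\circ F_1=\lambda x$, and the level sets of $x$ are the strong-stable leaves;
\item along $W^u_{loc}(O_1)$ the plane field $E_1=\{dz=0\}$ is $\D F_1$-invariant (it is tangent to the extended unstable manifold).
\end{itemize}
Near $O_2$ there are coordinates $(u,v,w)$, with $u\in\K_2$ and $v\in\R^{d-d_2}$, which have the same properties for $F_2^{-1}$ and $\gamma^{-1}$. In particular $W^u_{loc}(O_2)=\{v=0\}$, and $E_2=\{dw=0\}$ is invariant along $W^s_{loc}(O_2)$. We abbreviate $s=(x,z)$ and $h=(u,w)$, and write points as $(s,y)$ and $(h,v)$.

The next lemma is a weak form of a classical estimate, cf.\ \cite{GST}. It is proved in Appendix~\ref{sec:local}.

\begin{lem}\label{lem:local}
In a suitable small ball $U_1=\{|s|,|y|\leq\eps_0\}$, for every $k\geq1$ and $(s,y)\in U_1$, there is a unique orbit segment $(s_j,y_j)_{j=0}^k$ of $F_1$ with $s_0=s$ and $y_k=y$. It is a $C^1$ function of $(s,y)$, and
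\begin{equation}\label{eq:local}
s_j=O(\nu^j),\qquad y_j=O(\nu^{k-j}),\qquad s_k=\big(K_1(y)\lambda^kx,\,0\big)+o(|\lambda|^k)\quad\text{as }k\to\infty.
\end{equation}
Here $\nu<1$ is a constant and $K_1(y)$ is an invertible real-linear map of $\K_1$, of class $C^1$ in $y$.
\end{lem}

The lemma also applies to $F_2^{-1}$, giving a ball $U_2$ and maps $K_2(v)$. In the interiors of these balls choose points
$$M_1^-=(0,y^-),\ \ M_2^+=(0,v^+)\ \text{ of }\Gamma^0,\qquad M_2^-\in W^u_{loc}(O_2),\ \ M_1^+\in W^s_{loc}(O_1)\ \text{ of }\Gamma^1.$$
The \emph{transition maps} $F_{12}$ and $F_{21}$ are the positive iterates of $f$ with $F_{12}(M_1^-)=M_2^+$ and $F_{21}(M_2^-)=M_1^+$. Using $F_{21}^{-1}$, we regard $u,v,w$ also as functions near $M_1^+$.

In a non-degenerate cycle the intersection along $\Gamma^1$ is transverse. Hence we can add a function $t$ to obtain coordinates
$$(t,y,v)\in\R\times\R^{d_1}\times\R^{d-d_2}$$
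centered at $M_1^+$. The $t$-axis is a curve of heteroclinic points. Let $x^+,u^-$ be the values of $x,u$ at $M_1^+$, and $\dot x,\dot u$ their $t$-derivatives there. In this notation, the remaining non-degeneracy conditions of \cite{LT,Li} that we use are:
\begin{itemize}[nosep]
\item[\bf C1.] The tangent spaces of $F_{12}(W^u_{loc}(O_1))$ and $W^s_{loc}(O_2)$ at $M_2^+$ span a hyperplane $H$, and neither $\D F_{12}(E_1)$ nor $E_2$ is contained in $H$.
\item[\bf C2.] $\dot x\neq0$ and $\dot u\neq0$.
\item[\bf C3.] $x^+\neq0$ and $u^-\neq0$.
\item[\bf C4.] $\dot x/x^+\notin\R$ if $\lambda\notin\R$, and $\dot u/u^-\notin\R$ if $\gamma\notin\R$.
\end{itemize}

\begin{rem}
In \cite{Li}, condition C1 is worded as transversality of the extended manifolds to $W^s(O_2)$ and $W^u(O_1)$. If $\lambda$ or $\gamma$ is real, this implies that $H$ is a hyperplane, by counting dimensions. If both are nonreal, this property has to be understood as part of C1, since otherwise Theorem~\ref{thm:main} would be false. Indeed, take a three-dimensional flow with two saddle-foci whose one-dimensional manifolds share a branch and whose two-dimensional manifolds meet transversely. Its time-one map satisfies the transversality in question and C2--C4. But it has no blender, because the vector field is invariant and must therefore vanish on every hyperbolic set.
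\end{rem}

\subsection{The return equation}

Let $T_{k,m}=F_{21}\circ F_2^m\circ F_{12}\circ F_1^k$.

\begin{prop}\label{prop:return}
After multiplying $x$ and $u$ by non-zero constants from $\K_1$ and $\K_2$, which do not depend on $\Gamma^1$, the following holds in a small neighborhood $V\subset U$ of $M_1^+$. For all large $k,m$ there is a system
\begin{equation}\label{eq:return}
\Re\big(\lambda^kx(P)-\gamma^{-m}u(\bar P)\big)=o(\eps),\qquad y(P)=o(1),\qquad v(\bar P)=o(1),
\end{equation}
each solution $(P,\bar P)\in V\times V$ of which satisfies $\bar P=T_{k,m}(P)$, with all intermediate $f$-iterates in $U\setminus V$. Here $\eps=|\lambda|^k+|\gamma|^{-m}$, and the right-hand sides are $C^1$ functions of $(P,\bar P)$, estimated as $k,m\to\infty$.
\end{prop}

\begin{proof}
Let $\zeta=(y',v')$ be close to $\zeta_0=(y^-,v^+)$. Lemma~\ref{lem:local} gives an $F_1$-segment of length $k$ which starts with $s=s(P)$ and ends with $y=y'$. It also gives an $F_2$-segment of length $m$ which starts with $v=v'$ and ends with $h=h(\bar P)$. Let $N_1$ be the last point of the first segment and $N_2$ the first point of the second one. Then
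$$N_1=\big((K_1(y')\lambda^kx(P),0)+o(\eps),\ y'\big),\qquad N_2=\big((K_2(v')\gamma^{-m}u(\bar P),0)+o(\eps),\ v'\big).$$
The two segments belong to one orbit if $\Psi:=F_{12}(N_1)-N_2$ vanishes.

We have $\Psi=\Psi_0(\zeta)+O(\eps)$, where $\Psi_0(\zeta)=F_{12}(0,y')-(0,v')$. By C1, $\D\Psi_0(\zeta_0)$ is an isomorphism of $\R^{d-1}$ onto $H$. Let $\pi_H$ be a linear projection onto $H$ and $L$ a linear form with kernel $H$. By the implicit function theorem, $\pi_H\Psi=0$ has a solution $\zeta(P,\bar P)=\zeta_0+O(\eps)$, which we now substitute everywhere. Then $N_1-M_1^-$ and $N_2-M_2^+$ are $O(\eps)$. As $F_{12}$ is $C^2$,
$$\Psi=\D F_{12}(M_1^-)(N_1-M_1^-)-(N_2-M_2^+)+O(\eps^2).$$
The $y'$- and $v'$-components contribute vectors of $H$. So the remaining equation $L\Psi=0$ reads
$$L_1\big(K_1(y^-)\lambda^kx(P)\big)-L_2\big(K_2(v^+)\gamma^{-m}u(\bar P)\big)=o(\eps),$$
where $L_1$ is the restriction of $L\circ\D F_{12}(M_1^-)$ to the $x$-space and $L_2$ is that of $L$ to the $u$-space. Both are non-zero by C1. Every non-zero real-linear form on $\K_i$ equals $\Re(a_i\,\cdot)$ for some $a_i\in\K_i\setminus\{0\}$. Apply this to $L_1K_1(y^-)$ and $L_2K_2(v^+)$, and rename $a_1x$ and $a_2u$ as $x$ and $u$. This preserves C1--C4 and gives the first equation in \eqref{eq:return}. The other two equations say that the first segment starts at $P$ and the second ends at $F_{21}^{-1}(\bar P)$. Their right-hand sides are $o(1)$ by \eqref{eq:local}.

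Finally, consider the intermediate iterates. By \eqref{eq:local}, those far from both ends of a local segment are close to $L_1\cup L_2$. The others are a bounded number of steps after $P$, before $\bar P$, or away from $N_1$. So, as $V$ shrinks and $k,m\to\infty$, all of them approach the compact set $\Gamma\setminus\{M_1^+\}$ uniformly. Hence they lie in $U\setminus V$.
\end{proof}

\section{Blenders near the cycle}\label{sec:blenders}

\subsection{Nearly affine returns produce blenders}

Let $\Pi\subset U$ be the unit ball of a chart $P=(X,Y,Z)\in\R\times\R^{d_1}\times\R^{d-d_2}$.

\begin{defi}[Nearly affine returns]
A \emph{$(\rho,c,\eta)$-return} of $\Pi$ consists of an integer $n\geq1$ and a system
\begin{equation}\label{eq:affine}
\bar X=\rho X+c+\phi_1(P,\bar P),\qquad Y=\phi_2(P,\bar P),\qquad \bar Z=\phi_3(P,\bar P),
\end{equation}
with $\phi=(\phi_1,\phi_2,\phi_3)$ of class $C^1$ in a neighborhood of $\Pi\times\Pi$. We require that $|\phi|,|\D\phi|<\eta$ on $\Pi\times\Pi$, and that every solution satisfy $\bar P=f^n(P)$ and $f^j(P)\in U\setminus\Pi$ for $0<j<n$.
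\end{defi}

Such a return persists for all $g$ that are $C^1$-close to $f$. To see this, replace $P$ in \eqref{eq:affine} by $f^{-n}(g^n(P))$, which amounts to a $C^1$-small change of $\phi$.

\begin{prop}\label{prop:criterion}
For each real $\rho\notin\{0,\pm1\}$ there is a finite set $\mathcal C(\rho)\subset\R$ with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item Suppose that $\Pi$ has a $(\rho,c,\eta)$-return for each $c\in\mathcal C(\rho)$, with $\eta$ small enough in terms of $\rho$. Then $U$ contains a cs-blender of index $d_1$ if $|\rho|<1$, and a cu-blender of index $d_2$ if $|\rho|>1$. This set is not a blender of the other kind.
\item Suppose that the same $\Pi$ has these returns for two numbers with $|\rho_1|<1<|\rho_2|$, with $\eta$ small enough in terms of both. Then the unstable set of each of the two blenders meets the stable set of the other, $C^1$-robustly.
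\end{enumerate}
\end{prop}

\begin{proof}
Interchanging $P$ with $\bar P$ and $Y$ with $Z$ turns a $(\rho,c,\eta)$-return with $|\rho|>1$ into a $(1/\rho,-c/\rho,\eta)$-return of $f^{-1}$. So in (a) we may assume $|\rho|<1$. Put $b=(1-|\rho|)/2$. Let $\mathcal C=\mathcal C(\rho)$ be a finite subset of $[-b,b]$ which contains $0$ and comes within $|\rho|b/2$ of every point of $[-b,b]$. Assume that
$$\eta\leq|\rho|b/4\qquad\text{and}\qquad\eta\,\#\mathcal C<1.$$

\noindent\textbf{Step 1: the basic set.}
The right-hand sides of \eqref{eq:affine} map $\Pi\times\Pi$ into the interior of $\Pi$, with Lipschitz constant $\kappa=|\rho|+\eta<1$. Given an itinerary $(c_j)\in\mathcal C^{\mathbb Z}$, write \eqref{eq:affine} for each pair $(P_j,P_{j+1})$ with $c=c_j$. This is the fixed point equation of a contraction of $\Pi^{\mathbb Z}$ in the supremum metric. By uniqueness and compactness, the point $P_0$ of its solution depends continuously on the itinerary. So the orbits of these points form a compact transitive set $\Lambda\subset U$, and $\Lambda\cap\Pi$ is the set of the points $P_0$.

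Near $(P_0,P_1)$, the solutions of \eqref{eq:affine} form a $d$-dimensional submanifold of the graph of $f^n$, hence an open subset of this graph. Thus all points near $P_0$ make the same return. An orbit which stays near $\Lambda$ therefore has an itinerary, and so lies in $\Lambda$. This proves local maximality.

Split a tangent vector $\xi$ at $P_0$ into $\xi^s=(dX,dZ)$ and $\xi^u=dY$, and let $\bar\xi=\D f^n\xi$. Differentiating \eqref{eq:affine} gives $\max\{|\bar\xi^s|,|\xi^u|\}\leq\kappa\max\{|\xi|,|\bar\xi|\}$. Since $\kappa<1$, it follows that
\begin{equation}\label{eq:cone}
\max\{|\bar\xi^s|,|\xi^u|\}\leq\kappa\max\{|\xi^s|,|\bar\xi^u|\}.
\end{equation}
So the cone $|\xi^s|\leq|\xi^u|$ is strictly invariant and expanded under the returns, and the cone $|\xi^u|\leq|\xi^s|$ is so under their inverses. Hence $\Lambda$ is a basic set of index $d_1$.

By compactness, a point with an infinite backward (forward) sequence of returns lies in $W^u(\Lambda)$ (in $W^s(\Lambda)$). For $g$ close to $f$, the same construction gives orbits uniformly close to those of $\Lambda$, that is, it gives the continuation $\Lambda_g$. Everything below uses only the returns, so it holds for $g$ as well.

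\medskip
\noindent\textbf{Step 2: the covering property.}
Call a set $\{(X,Y)=\sigma(Z),\ |Z|\leq1\}$ a \emph{flat disc} if $\sigma=(\sigma_1,\sigma_2)$ is $1$-Lipschitz and $|\sigma|\leq b$. Given such a disc, choose $c\in\mathcal C$ with $|\sigma_1(0)-c|\leq|\rho|b/2$. The corresponding return takes $P$ to the point $\bar P=(\sigma(\bar Z),\bar Z)$ if
$$X=\rho^{-1}\big(\sigma_1(\phi_3)-c-\phi_1\big),\qquad Y=\phi_2,\qquad\bar Z=\phi_3,$$
where $\phi$ is evaluated at $(P,\bar P)$. The right-hand sides are bounded by $b/2+2\eta/|\rho|\leq b$. Their Lipschitz constant in $(X,Y,Z,\bar Z)$ is at most $2\eta/|\rho|\leq1/4$. So there is a unique solution $(X,Y,\bar Z)$ for each $Z$, and it is $1$-Lipschitz in $Z$. In other words, every flat disc contains the image of a flat disc under a return.

Repeating this, we get a nested sequence of non-empty compact subsets of the given disc. A common point has an infinite backward sequence of returns. Thus \emph{every flat disc meets $W^u(\Lambda)$}. The embedded discs that contain a flat disc form a set with non-empty $C^1$-interior, and their dimension is $d-d_1-1$. So $\Lambda$ is a cs-blender.

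\medskip
\noindent\textbf{Step 3: $\Lambda$ is not a cu-blender.}
(This is needed only for the last sentence of the theorems.) The set $W^s(\Lambda)$ is a countable union of iterates of the set $\Lambda^+\subset\Pi$ of points with infinite forward itineraries. Inequality \eqref{eq:cone} also holds for the difference of two points making the same return. If $|\Delta Y|>|\Delta(X,Z)|$, this property therefore survives the return, and $|\Delta Y|\leq\eta|\Delta\bar Y|$ by \eqref{eq:affine}. So two points whose first $j$ returns agree satisfy $|\Delta Y|\leq\max\{|\Delta(X,Z)|,2\eta^j\}$. Hence $\Lambda^+$ is covered by at most $\mathrm{const}\cdot(\#\mathcal C)^j\eta^{-j(d-d_1)}$ sets of diameter $2\eta^j$. As $\eta\,\#\mathcal C<1$, the Hausdorff dimension of $W^s(\Lambda)$ is less than $d-d_1+1$. A $(d_1-1)$-dimensional disc in general position misses such a set. This completes (a).

\medskip
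\noindent\textbf{Step 4: proof of (b).}
Let $\Lambda_i$ be the blender given by $\rho_i$, and $T_i$ its return with $c=0$. Write the first equation of $T_2$ as $X=\rho_2^{-1}(\bar X-\phi_1)$.

Impose on $(P_j)_{j\in\mathbb Z}$ the equations of $T_2$ for $j<0$, those of $T_1$ for $j\geq0$, and $X_0=0$. Every coordinate occurs exactly once on the left, and we again have a contraction of $\Pi^{\mathbb Z}$. Its fixed point gives $P_0\in W^u(\Lambda_2)\cap W^s(\Lambda_1)$.

Now impose on $(P_j)_{j\geq0}$ the equations of $T_2$, and prescribe $Z_0$. This is a contraction too, and its fixed point is $1$-Lipschitz in $Z_0$. It satisfies $|Y_0|\leq\eta$ and $\sup_j|X_j|\leq\eta/(|\rho_2|-1)$. So for small $\eta$ the points $P_0\in W^s(\Lambda_2)$ form a flat disc for $\Lambda_1$. By Step 2 this disc meets $W^u(\Lambda_1)$.
\end{proof}

\subsection{The group of limit coefficients}

Equation \eqref{eq:return} may be multiplied by any positive number. This leads us to the closed group
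$$G=\overline{\{(R\lambda^k,R\gamma^{-m})\mid R>0,\ k,m\in\mathbb Z\}}\subset\K_1^*\times\K_2^*,$$
where $\K_i^*=\K_i\setminus\{0\}$. The elements
\begin{equation}\label{eq:gk}
g_k=|\lambda|^{-k}\big(\lambda^k,\gamma^{-\lfloor k\theta\rfloor}\big),\qquad k\geq1,
\end{equation}
lie in a compact subset of $G$. The quotients of consecutive terms of a sparse convergent subsequence tend to $(1,1)$, while their exponents tend to $+\infty$. Multiplying by these quotients, we see that \emph{every element of $G$ is a limit of pairs $(R\lambda^k,R\gamma^{-m})$ with $k,m\to+\infty$}.

\begin{defi}[Slopes]
Let $(\alpha(\tau),\beta(\tau))$ be a $C^1$ curve in $G$, and let $\tau_0$ be a simple zero of
$$\Phi(\tau)=\Re\big(\alpha(\tau)x^+-\beta(\tau)u^-\big).$$
We call
$$\rho=\frac{\Re(\alpha(\tau_0)\dot x)}{\Re(\beta(\tau_0)\dot u)}$$
a \emph{slope} of the cycle, provided that the numerator and the denominator are non-zero.
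\end{defi}

Let $\Pi_\delta$ be the unit ball in the coordinates $(X,Y,Z)$ given by $(t,y,v)=(\delta X,\delta^2Y,\delta^2Z)$.

\begin{lem}\label{lem:rescale}
Let $\rho$ be a slope, $c\in\R$ and $\eta>0$. Then $\Pi_\delta$ has a $(\rho,c,\eta)$-return for every sufficiently small $\delta$.
\end{lem}

\begin{proof}
Put $D=\Re(\beta(\tau_0)\dot u)$ and $\tau=\tau_0+\delta cD/\Phi'(\tau_0)$, so that $\Phi(\tau)=\delta cD+o(\delta)$. As functions of the new coordinates, $x(P)=x^++\delta\dot xX+o(\delta)$ and $u(\bar P)=u^-+\delta\dot u\bar X+o(\delta)$. Therefore
$$\frac1{\delta D}\Re\big(\alpha(\tau)x(P)-\beta(\tau)u(\bar P)\big)=c+\rho X-\bar X+o(1)\qquad\text{as }\delta\to0.$$
Fix any $\delta$ so small that $\Pi_\delta$ lies in the interior of $V$ and the error here is less than $\eta/2$. Now let $(R\lambda^k,R\gamma^{-m})\to(\alpha(\tau),\beta(\tau))$ with $k,m\to+\infty$. Multiply the first equation of \eqref{eq:return} by $R/(\delta D)$ and the other two by $\delta^{-2}$. Since $R\eps$ stays bounded and $\delta$ is fixed, all three right-hand sides tend to zero. So \eqref{eq:return} eventually takes the form \eqref{eq:affine} with $|\phi|,|\D\phi|<\eta$.
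\end{proof}

\subsection{Existence of slopes when a modulus is irrational}

Interchanging $(\lambda,x)$ with $(\gamma^{-1},u)$ preserves C2--C4 and inverts the slopes. So each of the next two lemmas needs a proof on one side only.

\begin{lem}\label{lem:irr}
If $\omega_1/2\pi$ is irrational, there is a slope with $|\rho|>1$. If $\omega_2/2\pi$ is irrational, there is a slope with $|\rho|<1$.
\end{lem}

\begin{proof}
Let $\omega_1/2\pi$ be irrational. The first components of the elements \eqref{eq:gk} are dense in the unit circle. By compactness, and since $(R,R)\in G$, the group $G$ projects onto the first factor $\C^*$. Being closed, $G$ is a Lie group with countably many components, so this projection is also onto at the level of Lie algebras. Hence $G$ contains a subgroup $\{(e^{i\tau},e^{\mu\tau})\mid\tau\in\R\}$ with $\mu\in\K_2$. For each $m$ it then contains the curve
$$(\alpha(\tau),\beta(\tau))=(e^{i\tau},\gamma^{-m}e^{\mu\tau}).$$
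As $m\to+\infty$, the corresponding functions $\Phi$ converge in $C^1$, on compact intervals, to $\Re(e^{i\tau}x^+)$. This limit has a simple zero $\tau_*$ by C3, so they have simple zeros $\tau_m\to\tau_*$.

The numerators $\Re(e^{i\tau_m}\dot x)$ tend to $\Re(e^{i\tau_*}\dot x)$. This is non-zero by C4, because $e^{i\tau_*}x^+$ is purely imaginary. The denominators are the real parts of $b_m=\gamma^{-m}e^{\mu\tau_m}\dot u$, and they tend to zero. Infinitely many of them are non-zero. Indeed, $b_m\neq0$ by C2, and $b_m$ is real if $\gamma$ is real. If $\gamma$ is nonreal, then $b_m/b_{m+1}\to\gamma$ shows that, for large $m$, the numbers $b_m$ and $b_{m+1}$ cannot both be purely imaginary. So there are slopes of arbitrarily large modulus.
\end{proof}

\begin{lem}\label{lem:rat}
In case (4) of Theorem~\ref{thm:fine}, after replacing $\Gamma^1$ by an arbitrarily close heteroclinic orbit, there is a slope with $|\rho|\neq1$.
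\end{lem}

\begin{proof}
Assume $q_1\geq8$. The positive numbers $\lambda^{q_1k}/\gamma^{-q_2m}=|\gamma|^{q_2m-\theta q_1k}$ are dense in $(0,\infty)$, since $\theta$ is irrational. So $G\supset(0,\infty)^2$, and $G$ contains all the curves $(e^\tau\lambda^k,\gamma^{-m})$.

Move $M_1^+$ slightly along the $t$-axis. The cycle stays non-degenerate and inside $U$. By C4, this changes $\arg x^+$, and also $\arg u^-$ if $\gamma$ is nonreal. Only finitely many directions have to be avoided, so we can arrange that $\Re(\lambda^kx^+)\neq0$ and $\Re(\gamma^{-m}u^-)\neq0$ for all $k,m$. By C2, we can fix $m\in\{0,1\}$ with $\Re(\gamma^{-m}\dot u)\neq0$.

The vectors $\lambda^kx^+$, $0\leq k<q_1$, have equally spaced directions, none of them vertical. So for at least four of them $\Re(\lambda^kx^+)$ has the sign of $\Re(\gamma^{-m}u^-)$. For each such $k$ the function $\Phi(\tau)=e^\tau\Re(\lambda^kx^+)-\Re(\gamma^{-m}u^-)$ has a simple zero, at which
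$$\rho=\frac{\Re(\gamma^{-m}u^-)}{\Re(\gamma^{-m}\dot u)}\cdot\frac{\Re(\lambda^k\dot x)}{\Re(\lambda^kx^+)}
=\frac{\Re(\gamma^{-m}u^-)}{\Re(\gamma^{-m}\dot u)}\left(\Re\frac{\dot x}{x^+}-\Im\frac{\dot x}{x^+}\,\tan\arg(\lambda^kx^+)\right).$$
The four directions lie in one open half-plane, so their tangents are distinct. By C4 the four values of $\rho$ are distinct as well, and one of them is not in $\{0,\pm1\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fine}}

Lemmas~\ref{lem:irr} and~\ref{lem:rat} provide a slope with $|\rho|>1$ in case (1), one with $|\rho|<1$ in case (2), one of each kind in case (3), and one with $|\rho|\neq1$ in case (4). For these one or two slopes, Proposition~\ref{prop:criterion} asks for finitely many returns with a prescribed $\eta$. By Lemma~\ref{lem:rescale}, a single box $\Pi_\delta$ has all of them if $\delta$ is small enough. Proposition~\ref{prop:criterion} now gives all the assertions. \qed

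\appendix
\section{Proof of Lemma~\ref{lem:local}}\label{sec:local}

Write $N=(s,y)$. Since $F_1$ is $C^2$ and preserves $\{s=0\}$ and $\{y=0\}$, Hadamard's lemma gives $F_1(N)=(A(N)s,B(N)y)$ with $C^1$ matrix functions $A$ and $B$. We have $A_*:=A(0)=\operatorname{diag}(\lambda,A^{ss})$. Choose norms in which $|A^{ss}|<|\lambda|$ and $|B(0)^{-1}|<1$, keeping the absolute value on $\K_1$. An orbit segment $N_j=(s_j,y_j)$ is a solution of
$$s_{j+1}=A(N_j)s_j,\qquad y_j=B(N_j)^{-1}y_{j+1},\qquad0\leq j<k.$$
In a small ball, $|A|$, $|B^{-1}|$ and the Lipschitz constants of these right-hand sides are at most some $\nu_0<1$. By the contraction principle, for given $s_0=s$ and $y_k=y$ there is a unique solution. It is $C^1$ in $(s,y)$, and $|\D N_j|\leq1$.

Let $\|\cdot\|=\sup|\cdot|+\sup|\D\,\cdot|$ be the $C^1$ norm in $(s,y)$, which is submultiplicative. Constants $C$ below do not depend on $j,k,n$. From $|s_j|\leq\nu_0^j\eps_0$ and $|\D s_{j+1}|\leq\nu_0|\D s_j|+C|s_j|$ we get $\|s_j\|\leq C\nu^j$, for a fixed $\nu\in(\nu_0,1)$. In the same way $\|y_j\|\leq C\nu^{k-j}$. So the matrices $A_j=A(N_j)$ satisfy
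\begin{equation}\label{eq:Aj}
\|A_j-A_*\|\leq C(\nu^j+\nu^{k-j}).
\end{equation}
These errors have a bounded sum, and $|A_*|=|\lambda|$. Hence any product of $j$ consecutive matrices has norm at most $C|\lambda|^j$, and for $2n<k$
$$\|A_{k-n-1}\cdots A_n-A_*^{k-2n}\|\leq C\nu^n|\lambda|^{k-2n}.$$
As $s_k=A_{k-1}\cdots A_ns_n$ and $\|s_n\|\leq C|\lambda|^n$, it follows that
\begin{equation}\label{eq:middle}
\|s_k-A_{k-1}\cdots A_{k-n}A_*^{k-2n}s_n\|\leq C\nu^n|\lambda|^k.
\end{equation}

Fix $n$ and let $k\to\infty$. Then $N_0\to(s,0)$ and $N_k\to(0,y)$ in $C^1$. The first limit gives $x_n\to\lambda^nx$, and so
$$A_*^{k-2n}s_n=(\lambda^{k-n}x,0)+o(|\lambda|^k).$$
The second gives $A_{k-j}\to A(F_1^{-j}(0,y))$ in $C^1$ for each $j$. By the invariance of $E_1$, this limit matrix preserves the $x$-space. Its restriction $a_j(y)$ to that space is invertible, and $\|a_j-\lambda\|\leq C\nu^j$ by \eqref{eq:Aj}. Put $K^{(n)}=a_1\cdots a_n\lambda^{-n}$. Since multiplication by $\lambda$ is conformal,
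$$K^{(n+1)}=K^{(n)}\,\lambda^na_{n+1}\lambda^{-n-1}=K^{(n)}\big(I+O(\nu^n)\big).$$
Thus $K^{(n)}=K_1+O(\nu^n)$ for a $C^1$ family $K_1(y)$ of invertible maps. Now \eqref{eq:middle} yields
$$\limsup_{k\to\infty}|\lambda|^{-k}\,\|s_k-(K_1(y)\lambda^kx,0)\|\leq C\nu^n.$$
Since $n$ is arbitrary, the lemma follows. \qed

\end{document}
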